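\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\Del}{\Delta}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp vanishing viscosity rates]
{Sharp Vanishing Viscosity Rates for Degenerate Viscous Hamilton--Jacobi and Bellman Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

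\begin{abstract}
We find the optimal vanishing viscosity rate, with its leading constant, for
degenerate viscous Hamilton--Jacobi equations on the flat torus. The diffusion
is any $C^2$ matrix $A(x)\ge0$, the initial datum is Lipschitz, and
$D^2_{pp}H\ge\theta I$. The uniform error is at most
$\frac k\theta\ep|\log\ep|+O(\ep)$, where $k$ is the largest dimension of
$\ker A(x)$, and the error at $x$ is bounded below by
$\frac\ep\theta\log\det(A(x)+\ep I)-O(\ep)$. Corresponding estimates hold for fully
nonlinear Bellman equations. For semiconcave data the rate is $O(\ep)$ almost
everywhere and in every $L^p$, $p<\infty$. Examples show that the constants
are sharp. The main tool is an inequality of Li--Yau type in which the
viscosity plays the role of time.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the speed of the vanishing viscosity method for degenerate
second-order equations on $\T^n=\R^n/\Z^n$. Fix $T>0$. The limiting problem is
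\begin{equation}\label{eq:lim}
\begin{cases}
u_t+F(x,Du,D^2u)=0 &\text{in }\T^n\times(0,T],\\
u(\cdot,0)=g &\text{on }\T^n,
\end{cases}
\end{equation}
and its regularization, for $0<\ep<1$, is
\begin{equation}\label{eq:eps}
\begin{cases}
u^\ep_t+F(x,Du^\ep,D^2u^\ep)=\ep\Del u^\ep &\text{in }\T^n\times(0,T],\\
u^\ep(\cdot,0)=g &\text{on }\T^n.
\end{cases}
\end{equation}
The main example is the \emph{semilinear} operator
$F(x,p,X)=H(x,p)-\tr(A(x)X)$. More generally, we allow Bellman operators
\[
F(x,p,X)=\sup_{\alpha\in\mathcal A}\bigl\{H^\alpha(x,p)-\tr(A^\alpha(x)X)\bigr\}
\]
with an arbitrary index set $\mathcal A$. Our standing assumptions are that
$g\in\Lip(\T^n)$, that $H^\alpha$ and the symmetric matrices $A^\alpha$ are of
class $C^2$, and that, uniformly in $\alpha$,
\begin{equation}\label{eq:ass}
\left\{
\begin{aligned}
&A^\alpha\ge0,\qquad \|A^\alpha\|_{C^2(\T^n)}\le C_0,\\
&D^2_{pp}H^\alpha\ge\theta I\quad\text{for some }\theta>0,\qquad
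|D_xH^\alpha(x,p)|\le C_0(1+|p|^2),\\
&\|H^\alpha\|_{C^2(\T^n\times B_R)}\le C_R\quad\text{for every }R>0.
\end{aligned}
\right.
\end{equation}
In the semilinear case the bounds on the $C^2$ norms are automatic. Both
problems have unique viscosity solutions that are Lipschitz in $x$, and
$u^\ep\to u$ uniformly; see Section~\ref{sec:point}. We look for the best
possible bounds on $u^\ep-u$.

\subsection{Background and motivation}

For first-order equations, the classical rate is $O(\sqrt\ep)$ \cite{CL}. It was
recovered by Evans with the nonlinear adjoint method \cite{Ev}, and it is
optimal without convexity \cite{QSTY}. For semiconcave solutions one also has
$u^\ep-u\le C\ep$ \cite{Li}, an $O(\ep)$ rate in $L^1$, and interpolated rates
in $L^p$; see Camilli, Goffi, and Mendico \cite{CGM}.

For uniformly convex Hamiltonians and $A=0$, the rate $O(\ep|\log\ep|)$ was
proved by Cirant and Goffi \cite{CG} and by Chaintron and Daudin \cite{CD1,CD2},
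after the one-dimensional quadratic case in \cite{QSTY}. In our normalization,
with $\theta=1$, the lower bound in \cite{CD2} has the coefficient $2n$, and the
example there shows that the coefficient is at least $n-1$. For $H=|p|^2/2$ and
$A=0$, the sharp coefficient $n$ and an almost everywhere $O(\ep)$ rate for
semiconcave data are contained in the homogenization results of Liu, Tran, and
Yu \cite{LTY}, which use the Hopf--Cole transform. Cirant and Goffi \cite{CG}
state the expectation that the almost everywhere rate persists for general
uniformly convex Hamiltonians.

The closest earlier work is that of Qi \cite{Qi}. It treats the semilinear
equation with scalar diffusion $A=a(x)I$ and $g\in C^2(\T^n)$, under
\eqref{eq:ass}. Using the adjoint method of \cite{Ev,CGMT} and entropy bounds,
Qi proves that $\|u^\ep-u\|_\infty\le C\ep(1+|\log\ep|)$ and that
\begin{equation}\label{eq:Qi}
\Bigl|\int_{\T^n}(u^\ep-u)(x,T)\,r\,dx\Bigr|
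\le C\ep\Bigl(1+\|Dr\|_{L^1}+\int_{\T^n}r|\log r|\,dx\Bigr)^{1/2}
\end{equation}
for smooth probability densities $r$. For general fully nonlinear degenerate
equations, Cecchin and Goffi \cite{CeG} obtain rates up to $O(\sqrt\ep)$.

Here we pass to diffusion matrices, Bellman operators and Lipschitz data. We
identify the optimal constant and show how it depends on the degeneracy at each
point.

\subsection{Main results}

Write $\lam_1(A)\le\dots\le\lam_n(A)$ for the eigenvalues of a symmetric matrix
$A$, and set
\[
\lam_i(x):=\inf_{\alpha}\lam_i(A^\alpha(x)),\qquad
\underline\lam_i:=\min_{\T^n}\lam_i,\qquad
\Lam_\del(x):=\sum_{i=1}^n\log(\lam_i(x)+\del).
\]
In the semilinear case, $\Lam_\del(x)=\log\det(A(x)+\del I)$. Unless we say
otherwise, $C$ depends only on $n$, $T$, $\Lip(g)$ and the constants in
\eqref{eq:ass}. We call $g$ semiconcave if $D^2g\le K_0I$ in the sense of
distributions for some $K_0\ge0$. In that case $C$ may also depend on $K_0$.

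\begin{thm}\label{thm:point}
Assume \eqref{eq:ass}. For all $0<\ep<1$ and $(x,t)\in\T^n\times[0,T]$,
\begin{equation}\label{eq:main}
\frac\ep\theta\Lam_\ep(x)-C\ep\le u^\ep(x,t)-u(x,t)
\le-\frac\ep\theta\sum_{i=1}^n\log(\underline\lam_i+\ep)+C\ep.
\end{equation}
If $g$ is semiconcave, the upper bound improves to $u^\ep-u\le C\ep$.
\end{thm}

Let $k$ be the number of indices $i$ with $\underline\lam_i=0$. In the
semilinear case, $k=\max_x\dim\ker A(x)$. Then \eqref{eq:main} gives
\[
\|u^\ep-u\|_{L^\infty(\T^n\times[0,T])}\le\frac k\theta\,\ep|\log\ep|+C'\ep,
\]
where $C'$ also depends on $\underline\lam_{k+1}$ if $k<n$. Under the hypotheses
of \cite{Qi}, the theorem reads
\[
\frac n\theta\,\ep\log\bigl(a(x)+\ep\bigr)-C\ep\le u^\ep(x,t)-u(x,t)\le C\ep .
\]
The logarithm thus occurs on one side only, and it disappears at every point
where $a(x)>0$. The next result shows that the error is of order $\ep$ on most of
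the degenerate set as well.

\begin{thm}\label{thm:avg}
Assume \eqref{eq:ass}, let $g$ be semiconcave, and let $t\in[0,T]$.
\begin{enumerate}
\item[(i)] The function $\mathcal E(x):=\sup_{0<\ep<1}\ep^{-1}|u^\ep(x,t)-u(x,t)|$
satisfies
\[
|\{\mathcal E>\ell\}|\le Ce^{-\theta\ell/n}\qquad\text{for all }\ell>0 .
\]
Hence the rate is $O(\ep)$ at almost every $x$, and
$\|(u^\ep-u)(\cdot,t)\|_{L^p}\le Cp\,\ep$ for $1\le p<\infty$.
\item[(ii)] In the semilinear case,
\begin{equation}\label{eq:exp}
\int_{\T^n}\exp\Bigl(\frac\theta\ep\,|u^\ep(x,t)-u(x,t)|\Bigr)dx\le C .
\end{equation}
Consequently, for every probability density $r$,
\begin{equation}\label{eq:ent}
\int_{\T^n}|u^\ep(x,t)-u(x,t)|\,r\,dx
\le\frac\ep\theta\int_{\T^n}r\log r\,dx+C\ep .
\end{equation}
\end{enumerate}
\end{thm}

The Jensen and Sobolev inequalities give
$\int r\log r\le n\log(1+\|Dr\|_{L^1})+C$. Therefore \eqref{eq:ent} strengthens
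\eqref{eq:Qi}. Our last result concerns optimality.

\begin{thm}\label{thm:sharp}
Let $F(x,p,X)=\frac\theta2|p|^2-\tr(A(x)X)$.
\begin{enumerate}
\item[(i)] There are $g_1\in C^\infty(\T^n)$, $g_2\in\Lip(\T^n)$ and $C>0$ such
that, for every constant diagonal matrix $0\le A\le I$ and every $0<\ep<1$,
\begin{align*}
(u^\ep-u)(0,T)&\le\frac\ep\theta\log\det(A+\ep I)+C\ep&&\text{if }g=g_1,\\
(u^\ep-u)(0,T)&\ge-\frac\ep\theta\log\det(A+\ep I)-C\ep&&\text{if }g=g_2.
\end{align*}
\item[(ii)] Let $A\in C^2$, $A\ge0$, and $A(x_0)=0$. There are $g\in\Lip(\T^n)$ and
$\tau\in(0,T]$ such that $(u^\ep-u)(x_0,\tau)\ge\frac n\theta\ep|\log\ep|-C\ep$.
\item[(iii)] Let $A\in C^\infty$, $A\ge0$, and $A(x_0)=0$. For every $c<n/\theta$
there are $g\in C^\infty(\T^n)$ and $\tau\in(0,T]$ such that
$(u^\ep-u)(x_0,\tau)\le-c\,\ep|\log\ep|$ for all small $\ep$.
\end{enumerate}
\end{thm}

By (i), both sides of \eqref{eq:main} are attained up to $O(\ep)$, for every value
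of $k$. By (ii) and (iii), the scalar case $A=a(x)I$ obeys a dichotomy. If $a>0$,
the rate is $O(\ep)$. If $a$ has a zero, then $n/\theta$ is the best constant in
front of $\ep|\log\ep|$ for that particular $a$, even among smooth initial data
when $a$ is smooth. We do not claim that $k/\theta$ is optimal for each
individual nonconstant matrix with $0<k<n$.

\subsection{Idea of the proof}

Let $L$ be the linearization of \eqref{eq:eps}. The derivative
$w=\partial_\ep u^\ep$ solves $Lw=\Del u^\ep$. Suppose first that $F$ does not
depend on $x$, so that $L\Del u^\ep\le-\theta|D^2u^\ep|^2$. For a weight $\chi(t)>0$
with $\chi'=-1$,
\[
L(\chi\Del u^\ep-w)\le-2\Del u^\ep-\theta\chi|D^2u^\ep|^2\le\frac n{\theta\chi}.
\]
The equation for $w$ and the use of time-weighted Hessian bounds are taken from
\cite{CG,Qi}, where they are integrated against the adjoint density. We combine
the two quantities and use the maximum principle instead. This loses no constant
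and leads, for $\del\le t$, to
\[
\partial_\ep u^\ep\ge\del\Del u^\ep+\theta^{-1}\Lam_\del-C .
\]
The argument resembles that of Li and Yau \cite{LY}. We read the result as a heat
inequality in the variables $(x,\ep)$ and integrate it.

When $A$ depends on $x$, third derivatives of $u^\ep$ appear. The usual
semiconcavity proofs require a $C^{1,1}$ factorization $A=\sigma\sigma^T$, which we
do not assume. We add to $\Del u^\ep$ a small multiple of a strictly convex
function of $D^2u^\ep$ with linear growth. Its convexity absorbs the third
derivatives, and the remainder is subquadratic in $D^2u^\ep$.

Theorems~\ref{thm:point}, \ref{thm:avg} and~\ref{thm:sharp} are proved in
Sections~\ref{sec:point}, \ref{sec:avg} and~\ref{sec:sharp}, respectively.

\section{Pointwise estimates}\label{sec:point}

For a symmetric matrix $X$, let $|X|$ be its Frobenius norm and
$\br X:=(1+|X|^2)^{1/2}$. The first inequality below is due to Oleinik; see
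\cite[Section 3.2]{SV}.

\begin{lem}\label{lem:A}
If $A\ge0$ and $\|A\|_{C^2}\le C_0$, then
\begin{equation}\label{eq:ole}
|\tr(A_{x_l}X)|^2\le C\tr(XAX)\qquad\text{for all symmetric }X,\quad 1\le l\le n.
\end{equation}
Moreover, the functions $\sqrt{\lam_i}$ are Lipschitz with constant $C$.
\end{lem}

\begin{proof}
For a unit vector $e$, the function $\phi=Ae\cdot e$ is nonnegative and has
bounded Hessian. Thus $|D\phi|^2\le C\phi$, and $\sqrt\phi$ is Lipschitz uniformly
in $e$. The min--max formula for eigenvalues now gives the second claim. For the
first, write $X=\sum_j\xi_je_j\otimes e_j$ in an orthonormal basis. Then
\[
|\tr(A_{x_l}X)|\le C\sum_j|\xi_j|(Ae_j\cdot e_j)^{1/2}\le C\tr(XAX)^{1/2}.\qedhere
\]
\end{proof}

The matrices $\sqrt{A^\alpha}$ are also uniformly Lipschitz \cite[Section 5.2]{SV}.
Hence the standard comparison principle \cite[Section 8]{CIL} holds for
\eqref{eq:lim} and \eqref{eq:eps} whenever one of the two functions is Lipschitz
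in $x$, since the gradients in the doubling argument then stay bounded.

We will differentiate the equation, so we first regularize it. Call a problem
\emph{regular} if $g$ is smooth and
\begin{equation}\label{eq:reg}
F(x,p,X)=\kappa\log\sum_{j=1}^N\exp\frac{H^j(x,p)-\tr(A^j(x)X)}{\kappa},
\qquad \kappa>0,\quad\kappa\log N\le1,
\end{equation}
where $H^j,A^j$ are smooth, satisfy \eqref{eq:ass}, and
$\lam_i(A^j(x))\ge\lam_i(x)$. Here $\lam_i(x)$ always refers to the original
operator. By the Gibbs variational formula,
$F=\max_\mu\{H^\mu-\tr(A^\mu X)\}$, where $\mu$ ranges over the probability
vectors in $\R^N$ and
\[
H^\mu:=\sum_j\mu_jH^j-\kappa\sum_j\mu_j\log\mu_j,\qquad A^\mu:=\sum_j\mu_jA^j .
\]
These pairs satisfy \eqref{eq:ass}, with $C_R+1$ in place of $C_R$. Since
$X\mapsto\tr X^{-1}$ is convex on positive matrices,
\begin{equation}\label{eq:res}
\tr\bigl(sI+A^\mu(x)\bigr)^{-1}\le\sum_{i=1}^n\frac1{s+\lam_i(x)}
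\qquad\text{for all }s>0 .
\end{equation}

Let $u^\ep$ be a smooth solution of a regular problem. At each point $(x,t)$,
let $\mu$ be the maximizer, and write $H=H^\mu$, $A=A^\mu$. Derivatives of $H$ and
$A$ are taken with $\mu$ frozen, and those of $H$ are evaluated at $(x,Du^\ep)$.
Put $A^\ep:=A+\ep I$, $M:=D^2u^\ep$, $w:=\partial_\ep u^\ep$, and
\[
L\phi:=\phi_t+D_pH\cdot D\phi-\tr(A^\ep D^2\phi).
\]
For fixed $\mu$, the function
$u^\ep_t+H^\mu(x,Du^\ep)-\tr((A^\mu+\ep I)D^2u^\ep)$ of $(x,t,\ep)$ is nonpositive,
and it vanishes at the point where $\mu$ was chosen. There its first derivatives
vanish and its spatial Hessian is nonpositive. This gives
\begin{gather}
Lu^\ep_t=0,\qquad Lw=\Del u^\ep,\qquad
Lu^\ep_{x_l}=-H_{x_l}+\tr(A_{x_l}M),\label{eq:lin}\\
LM\le-M\,D^2_{pp}H\,M+E.\label{eq:hess}
\end{gather}
Here $L$ acts entrywise, \eqref{eq:hess} is an inequality between symmetric
matrices, and
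\begin{align*}
E_{lm}={}&-H_{x_lx_m}-\sum_j\bigl(H_{x_lp_j}M_{jm}+H_{x_mp_j}M_{jl}\bigr)\\
&+\tr(A_{x_lx_m}M)+\tr(A_{x_l}M_{x_m})+\tr(A_{x_m}M_{x_l}).
\end{align*}
We use the maximum principle in the following form. Let $\phi$ be continuous on
$\T^n\times[t_1,t_2]$, and suppose that $L\phi\le h(t)$ classically except at
finitely many times, with $h$ piecewise continuous and integrable. Then
$\max\phi(\cdot,t_2)\le\max\phi(\cdot,t_1)+\int_{t_1}^{t_2}h\,dt$.

\begin{lem}\label{lem:lip}
A regular problem has a smooth solution $u^\ep$, depending smoothly on $\ep$, and
\begin{equation}\label{eq:lip}
|Du^\ep|\le C,\qquad |u^\ep(x,t)-u^\ep(x,t')|\le C|t-t'|^{1/2},\qquad
L|Du^\ep|^2\le C-\tr(MAM).
\end{equation}
\end{lem}

\begin{proof}
We first estimate a smooth solution by Bernstein's method. Let
$Q:=\tr(MA^\ep M)$. By \eqref{eq:lin}, \eqref{eq:ole} and \eqref{eq:ass},
\begin{equation}\label{eq:bern}
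L|Du^\ep|^2\le C(1+|Du^\ep|^3)+C|Du^\ep|Q^{1/2}-2Q\le C(1+|Du^\ep|^3)-Q .
\end{equation}
The equation and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:ut}
|u^\ep_t+H|=|\tr(A^\ep M)|\le CQ^{1/2}.
\end{equation}
Comparing \eqref{eq:bern} with the equation $y'=C(1+y^{3/2})$, we find $t_0>0$,
depending only on the constants, such that $|Du^\ep|\le C$ for $t\le t_0$. On this
interval,
\[
L\bigl(|Du^\ep|^2-tu^\ep_t\bigr)\le C-Q-u^\ep_t\le C-Q+CQ^{1/2}\le C .
\]
Hence $u^\ep_t\ge-C$ at time $t_0$, and at all later times because $Lu^\ep_t=0$.
Since $H\ge\frac\theta4|Du^\ep|^2-C$, \eqref{eq:ut} yields $|Du^\ep|^4\le C+CQ$ for
$t\ge t_0$. Then \eqref{eq:bern} gives $L|Du^\ep|^2\le C$ for $t\ge t_0$. Thus
$|Du^\ep|\le R$ up to time $T$, with $R$ depending only on the constants.

For existence, replace $H^j(x,p)$ by $H^j(x,\pi(p))$, where $\pi$ is smooth, has
compact support, and is the identity on $B_{R+1}$. The modified equation is
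smooth, uniformly parabolic and convex in the Hessian, and its gradient terms are
bounded. By the Evans--Krylov and Schauder theories \cite{Kr,Lie}, it has a
global smooth solution. The estimate above prevents $|Du^\ep|$ from reaching
$R+1$, so this solution solves the unmodified problem. Smooth dependence on $\ep$
follows from the implicit function theorem.

The last inequality in \eqref{eq:lip} now follows from \eqref{eq:bern}. For the
second, let $\phi_h$ be the mollification of $u^\ep(\cdot,t')$ at scale $h$.
Compare $u^\ep$ with $\phi_h\pm C(h+(t-t')/h)$ for $t>t'$, and then choose
$h=(t-t')^{1/2}$.
\end{proof}

We can now reduce to regular problems. By the Arzel\`a--Ascoli theorem, the
family $(H^\alpha,A^\alpha)$ has a countable subset that is dense for locally
uniform convergence. Take its first $N$ members and mollify them. Add $o(1)I$ to
each mollified matrix so that it dominates the original one, and choose
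$\kappa\log N=o(1)$. The operators \eqref{eq:reg} then converge locally uniformly
to $F$, and they satisfy \eqref{eq:ass} with the same $\theta$ and uniform
constants. Mollifying $g$ preserves its Lipschitz and semiconcavity constants. If
$F$ is semilinear, we take $N=1$.

By \eqref{eq:lip}, stability and comparison, the corresponding solutions converge
uniformly to the solution of \eqref{eq:eps}. The same argument applies to
\eqref{eq:lim} and shows that $u^\ep\to u$. Therefore \emph{it suffices to prove
estimates on $u^\ep-u$ for regular problems}. The lemmas below refer to such
problems.

The main estimate involves the function
\[
f(X):=\br X-\br X^{1/2}.
\]
Write $f=h(\br X)$ with $h(r)=r-\sqrt r$. For $r\ge1$ we have $\frac12\le h'<1$
and $h''=\frac14r^{-3/2}$. For $Y\ne0$, put $r=\br X$ and
$\vartheta=\tr(XY)^2/(r^2|Y|^2)\in[0,1]$. Then
$D^2f(X)[Y,Y]=|Y|^2\bigl(\vartheta h''+(1-\vartheta)h'/r\bigr)$. Consequently,
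\begin{equation}\label{eq:f}
0\le f(X)\le|X|,\qquad|Df(X)|\le1,\qquad
D^2f(X)[Y,Y]\ge\tfrac14\br X^{-3/2}|Y|^2 .
\end{equation}

\begin{lem}\label{lem:key}
Let $0<\eta\le1$, and let $B$ be a constant symmetric matrix with
$\eta I\le B\le2I$. Then
\begin{equation}\label{eq:key}
L\bigl(\tr(BM)+\eta f(M)\bigr)\le-\theta\tr\bigl((B-2\eta I)M^2\bigr)+C\eta^{-7}.
\end{equation}
\end{lem}

\begin{proof}
Set $P:=B+\eta Df(M)$, so that $0\le B-\eta I\le P\le3I$. By the chain rule, the
left-hand side of \eqref{eq:key} equals
\[
\tr(P\,LM)-\eta\sum_{i,j}A^\ep_{ij}\,D^2f(M)[M_{x_i},M_{x_j}].
\]
The third derivatives of $u^\ep$ are symmetric, so
\[
S:=\sum_{i,j}A_{ij}\tr(M_{x_i}M_{x_j})=\sum_l\tr(M_{x_l}AM_{x_l}).
\]
By \eqref{eq:f} and the first expression for $S$,
\[
\sum_{i,j}A^\ep_{ij}\,D^2f(M)[M_{x_i},M_{x_j}]\ge\tfrac14\br M^{-3/2}S.
\]
By \eqref{eq:ole}, \eqref{eq:lip} and the second expression for $S$, we have
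$|E|\le C\br M+CS^{1/2}$. Since $P\ge0$, inequality \eqref{eq:hess} gives
\[
\tr(P\,LM)\le-\theta\tr(MPM)+C\br M+CS^{1/2}.
\]
Here $\tr(MPM)\ge\tr((B-\eta I)M^2)$. Finally, two applications of Young's
inequality give
\[
C\br M+CS^{1/2}-\frac\eta4\br M^{-3/2}S\le C\eta^{-1}\br M^{3/2}
\le\theta\eta|M|^2+C\eta^{-7}.\qedhere
\]
\end{proof}

A first consequence is the following substitute for semiconcavity.

\begin{lem}\label{lem:semi}
If $g$ is semiconcave, then $\Del u^\ep\le C$ and $M\le C\br M^{7/8}I$.
\end{lem}

\begin{proof}
If $X\le K_0I$, then $|X|\le\sqrt nK_0+\tr(K_0I-X)$, and so
$\tr X\le\tr X+f(X)\le C$. We apply this to $X=D^2g$. Lemma~\ref{lem:key} with
$B=I$, $\eta=\frac14$, and the maximum principle give
$\Del u^\ep+\frac14f(M)\le C$. This proves the first claim.

Next take $B=e\otimes e+2\eta I$, where $|e|=1$ and $0<\eta\le\frac14$. The same
argument gives $Me\cdot e+2\eta\Del u^\ep+\eta f(M)\le C\eta^{-7}$. Hence
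$Me\cdot e\le C\eta^{-7}+C\eta|M|$ for every such $\eta$. At a given point, choose
$\eta=\frac14\br M^{-1/8}$.
\end{proof}

We next introduce a time weight. Let $\chi:[0,\tau]\to[0,T]$ be continuous and
piecewise affine, with $\chi'=\pm1$ and $\chi>0$ on $(0,\tau)$. Define
\[
\eta(t):=\frac16\Bigl(\frac{\chi(t)}T\Bigr)^{1/7},\qquad
Z:=\chi\bigl(\Del u^\ep+\eta f(M)\bigr)+|Du^\ep|^2 .
\]
Note that $Z\ge\chi\Del u^\ep$.

\begin{lem}\label{lem:Z}
For either choice of sign, wherever $\chi'$ exists,
\begin{equation}\label{eq:Z}
L(Z\pm w)\le\frac{(\chi'\pm1)^2}4\sum_{i=1}^n\frac1{\theta\chi+\lam_i(x)}
+C\chi^{-6/7}.
\end{equation}
\end{lem}

\begin{proof}
We have $|(\chi\eta)'|=\frac87\eta$, and $\chi\eta^{-7}$ is constant. By
Lemma~\ref{lem:key} with $B=I$, \eqref{eq:lin} and \eqref{eq:lip},
\[
L(Z\pm w)\le(\chi'\pm1)\tr M+2\eta|M|-\theta\chi(1-2\eta)|M|^2-\tr(MAM)+C .
\]
Use $2\eta|M|\le\theta\chi\eta|M|^2+\eta/(\theta\chi)$, and put
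$G:=(1-3\eta)(\theta\chi I+A)$. Then
\[
L(Z\pm w)\le(\chi'\pm1)\tr M-\tr(MGM)+C\chi^{-6/7}
\le\frac{(\chi'\pm1)^2}4\tr G^{-1}+C\chi^{-6/7},
\]
because $(\tr M)^2\le\tr(G^{-1})\tr(MGM)$. Since $(1-3\eta)^{-1}\le1+6\eta$,
\[
\tr G^{-1}\le\tr(\theta\chi I+A)^{-1}+\frac{6n\eta}{\theta\chi}.
\]
We conclude with \eqref{eq:res} and $\eta/\chi\le C\chi^{-6/7}$.
\end{proof}

The error $\chi^{-6/7}$ is integrable in time, so it does not affect the leading
constant. We now obtain the inequality announced in the introduction.

\begin{prop}\label{prop:LY}
Let $0<\del\le1$, $0<\tau\le T$, and $d:=\min\{\del,\tau\}$. For regular problems,
\begin{equation}\label{eq:LY}
\partial_\ep u^\ep(\cdot,\tau)\ge d\,\Del u^\ep(\cdot,\tau)+\frac1\theta\Lam_\del-C .
\end{equation}
For every problem satisfying \eqref{eq:ass},
\begin{equation}\label{eq:master}
u^\ep(\cdot,\tau)\ge e^{\ep d\Del}u(\cdot,\tau)+\frac\ep\theta\Lam_\del-C\ep ,
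\end{equation}
where $e^{s\Del}$ is the heat semigroup on $\T^n$.
\end{prop}

\begin{proof}
Take $\chi(t)=\min\{t,\tau-t+\del\}$, so that $\chi(\tau)=d$, and let
$t_*:=\min\{\tau,(\tau+\del)/2\}$. On $(0,t_*)$ we have $\chi'=1$, and
\eqref{eq:Z} reads $L(Z-w)\le Ct^{-6/7}$. Since $Z-w=|Dg|^2$ at $t=0$,
\begin{equation}\label{eq:half}
(Z-w)(\cdot,t_*)\le C .
\end{equation}
If $t_*=\tau$, this proves \eqref{eq:LY}, because $\Lam_\del\le C$.

Suppose that $t_*<\tau$, so that $\chi'=-1$ on $(t_*,\tau)$ and $d=\del$. Fix
$x_0\in\T^n$ and set
\[
a_i:=\lam_i(x_0),\qquad\omega(x):=\sum_{j=1}^n\sin^2\pi(x_j-x_{0,j}).
\]
The smooth function $\omega$ is comparable to $\dist(x,x_0)^2$, and
$|L\omega|\le C$. By Lemma~\ref{lem:A}, $a_i\le2\lam_i(x)+C\omega(x)$. Hence, for
some constant $C_1$,
\[
\frac1{\theta\chi+\lam_i(x)}\le
\begin{cases}
\dfrac1{\theta\chi}&\text{if }\chi\ge a_i,\\[3mm]
\dfrac2{a_i}+\dfrac{C_1\omega(x)}{a_i\chi}&\text{if }\chi<a_i .
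\end{cases}
\]
Define $\gamma_i(t):=\frac{C_1}{a_i}\log\frac{a_i}{\chi(t)}$ if $\chi(t)<a_i$, and
$\gamma_i(t):=0$ otherwise. Where $\chi<a_i$,
\[
L(\gamma_i\omega)\ge\frac{C_1\omega}{a_i\chi}-C\gamma_i .
\]
Therefore $\phi:=Z-w-\omega\sum_i\gamma_i$ satisfies, on $(t_*,\tau)$,
\[
L\phi\le\sum_{i=1}^n\Bigl[\frac{\mathbf 1_{\{\chi\ge a_i\}}}{\theta\chi}
+\mathbf 1_{\{\chi<a_i\}}\Bigl(\frac2{a_i}+C\gamma_i\Bigr)\Bigr]+C\chi^{-6/7}.
\]
The right-hand side depends only on $t$. As $t$ runs over $(t_*,\tau)$, the weight
$\chi$ decreases at unit speed from $t_*$ to $\del$. The first term in the
brackets thus has integral at most
\[
\frac1\theta\log_+\frac T{\max\{a_i,\del\}}\le-\frac1\theta\log(a_i+\del)+C .
\]
The second has integral at most $2+C\int_0^1|\log r|\,dr\le C$. By
\eqref{eq:half} and the maximum principle,
$\phi(x_0,\tau)\le-\theta^{-1}\Lam_\del(x_0)+C$. Since $\omega(x_0)=0$ and
$Z\ge\chi\Del u^\ep$, this is \eqref{eq:LY} at $x_0$.

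To integrate \eqref{eq:LY}, recall that
\begin{equation}\label{eq:heat}
|e^{s\Del}\psi-\psi|\le\sqrt{2ns}\,\Lip(\psi).
\end{equation}
By Lemma~\ref{lem:A}, $\Lip(\Lam_\del)\le C\del^{-1/2}$. Hence
$e^{s\Del}\Lam_\del\ge\Lam_\del-C$ for $0\le s\le\del$. For $0<\nu<\ep$, at time
$\tau$, we obtain
\[
\partial_\nu\bigl(e^{(\ep-\nu)d\Del}u^\nu\bigr)
=e^{(\ep-\nu)d\Del}\bigl(\partial_\nu u^\nu-d\,\Del u^\nu\bigr)
\ge\frac1\theta\Lam_\del-C .
\]
Integration over $\nu\in(0,\ep)$ gives \eqref{eq:master} for regular problems. The
general case follows by approximation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
The case $t=0$ is trivial. For the lower bound, take $\del=\ep$ in
\eqref{eq:master} and apply \eqref{eq:heat} with $s=\ep d\le\ep^2$.

If $g$ is semiconcave, then $Lw=\Del u^\ep\le C$ by Lemma~\ref{lem:semi}. Hence
$w\le C$, and integration in the viscosity gives $u^\ep-u\le C\ep$.

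Now let $g$ be Lipschitz, and fix $\ep$ and $\tau\in(0,T]$. Replacing $g$ by its
mollification at scale $\ep$ changes $u$ and $u^\ep$ by at most $C\ep$. We may
therefore assume that $|D^2g|\le C/\ep$. For $0<\nu\le\ep$, apply
Lemma~\ref{lem:Z} to $u^\nu$, with the plus sign and
$\chi(t)=\min\{t+\ep,\tau-t\}$. We have $Z(\cdot,0)\le C$ because $\chi(0)\le\ep$,
and $Z(\cdot,\tau)\ge0$ because $\chi(\tau)=0$. The sum in \eqref{eq:Z} contributes
only where $\chi=t+\ep$. Thus
\[
\partial_\nu u^\nu(\cdot,\tau)
\le\sum_{i=1}^n\int_0^T\frac{dt}{\theta(t+\ep)+\underline\lam_i}+C
\le-\frac1\theta\sum_{i=1}^n\log(\underline\lam_i+\ep)+C .
\]
Integrating over $\nu\in(0,\ep)$ completes the proof.
\end{proof}

\begin{rem}
Chaintron and Daudin \cite{CD2} ask how the logarithm and its prefactor relate to
the singularities of $u$. Estimate \eqref{eq:master} gives one such relation.
Suppose that, for some $p\in\R^n$, $K>0$ and $\beta\in[0,1]$,
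\[
u(y,t)\ge u(x,t)+p\cdot(y-x)-K|y-x|^{1+\beta}\qquad\text{for all }y\in\R^n.
\]
Then $e^{s\Del}u(x,t)\ge u(x,t)-CKs^{(1+\beta)/2}$. The choice
$\del=\ep^{(1-\beta)/(1+\beta)}$ gives
\[
u^\ep(x,t)-u(x,t)\ge-\frac{1-\beta}{1+\beta}\,\frac n\theta\,\ep|\log\ep|-C(1+K)\ep .
\]
\end{rem}

\section{Almost everywhere and averaged estimates}\label{sec:avg}

In this section $g$ is semiconcave, and we fix a time $\tau\in(0,T]$. We already
know that $u^\ep-u\le C\ep$, so only $u-u^\ep$ has to be estimated.

\begin{proof}[Proof of Theorem~\ref{thm:avg}\,(i)]
Passing to the limit in Lemma~\ref{lem:semi} gives $\Del u(\cdot,\tau)\le C_2$ in
the sense of distributions. Thus $\mathfrak m:=C_2-\Del u(\cdot,\tau)$ is a
nonnegative measure of mass $C_2$. Set
$\mathcal N:=\sup_{s>0}e^{s\Del}\mathfrak m$. This function is dominated by a
multiple of the Hardy--Littlewood maximal function of $\mathfrak m$, so
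\begin{equation}\label{eq:weak}
|\{\mathcal N>\ell\}|\le C/\ell\qquad\text{for all }\ell>0;
\end{equation}
see \cite[Chapters I and III]{St}. At time $\tau$,
\[
u-e^{s\Del}u=\int_0^se^{r\Del}(\mathfrak m-C_2)\,dr\le s\,\mathcal N .
\]
Since $\Lam_\del\ge n\log\del$, estimate \eqref{eq:master} yields
\[
\frac{u(x,\tau)-u^\ep(x,\tau)}\ep\le\del\,\mathcal N(x)+\frac n\theta|\log\del|+C
\]
for all $\ep\in(0,1)$ and $\del\in(0,1]$. Where $\mathcal N(x)<\infty$, choose
$\del=(1+\mathcal N(x))^{-1}$. We get
$\mathcal E\le\frac n\theta\log(1+\mathcal N)+C$, and the tail bound follows from
\eqref{eq:weak}. Integrating it gives $\|\mathcal E\|_{L^p}\le Cp$.
\end{proof}

For semilinear equations the exponent $\theta/n$ can be raised to $\theta$ when
$\ep$ is fixed. The argument compares $\theta\Del u^\ep$ with the divergence of
the drift, as in \cite{CD2}. Lemma~\ref{lem:semi} takes the place of the
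semiconcavity used there.

\begin{prop}\label{prop:exp}
For a regular semilinear problem,
\[
\int_{\T^n}e^{-\theta\,\partial_\ep u^\ep(x,\tau)}\,dx\le C .
\]
\end{prop}

\begin{proof}
Let $b:=D_pH(x,Du^\ep)$. Since $0\le D^2_{pp}H-\theta I\le CI$,
Lemma~\ref{lem:semi} gives
\[
\Div b=\sum_iH_{x_ip_i}+\tr(D^2_{pp}H\,M)\le\theta\Del u^\ep+C\br M^{7/8}.
\]
Put $s:=\tau-t$, $\Psi:=\Del u^\ep+\frac14f(M)$, and $z:=-\theta w+s^{8/7}\Psi$. We
have $|\Psi|\le C|M|$, and $L\Psi\le-\frac\theta2|M|^2+C$ by Lemma~\ref{lem:key}.
Young's inequality then gives
\[
Lz+\Div b\le C|M|^{7/8}+Cs^{1/7}|M|-\frac\theta2s^{8/7}|M|^2+C\le Cs^{-8/9}.
\]
Integrating by parts and using $A^\ep\ge0$, we find
\begin{align*}
\frac d{dt}\int_{\T^n}e^z\,dx
&=\int_{\T^n}e^z\Bigl(Lz+\Div b+\sum_{i,j}(A_{ij})_{x_ix_j}-A^\ep Dz\cdot Dz\Bigr)dx\\
&\le Cs^{-8/9}\int_{\T^n}e^z\,dx .
\end{align*}
As in the proof of Lemma~\ref{lem:semi}, $z\le C$ at $t=0$. Also $z=-\theta w$ at
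$t=\tau$. Gronwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}\,(ii)]
By Jensen's inequality and Proposition~\ref{prop:exp}, at time $\tau$,
\[
\int_{\T^n}e^{\theta(u-u^\ep)/\ep}\,dx
\le\frac1\ep\int_0^\ep\int_{\T^n}e^{-\theta\,\partial_\nu u^\nu}\,dx\,d\nu\le C .
\]
Together with $u^\ep-u\le C\ep$, this proves \eqref{eq:exp}. To get
\eqref{eq:ent}, apply the inequality $\int\phi r\le\log\int e^\phi+\int r\log r$ to
$\phi=\theta|u^\ep-u|/\ep$.
\end{proof}

\begin{rem}
The exponent $\theta$ in \eqref{eq:exp} cannot be increased. Since $u^\ep-u$ is
uniformly Lipschitz, the same bound with $\theta'>\theta$ would imply
$\|(u^\ep-u)(\cdot,T)\|_\infty\le\frac n{\theta'}\ep|\log\ep|+C\ep$. This
contradicts Theorem~\ref{thm:sharp}\,(i) with $A=0$. We do not know whether
\eqref{eq:exp} holds with the exponent $\theta$ for all Bellman operators.
\end{rem}

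\section{Optimality of the estimates}\label{sec:sharp}

Multiplying the solutions by $\theta$ and translating, we may assume that
$\theta=1$ and $x_0=0$. Part (i) is a Hopf--Cole computation of the kind used in
\cite{QSTY,CD1}. The conical datum in part (ii) appears, for $A=0$, in \cite{LTY}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(i)]
Let $A=\operatorname{diag}(a_1,\dots,a_n)$ and $g(x)=\sum_ig_0(x_i)$, with $g_0$
periodic. The variables separate. By the Hopf--Cole formula,
$u^\ep(0,T)=\sum_iU(a_i+\ep)$, where
\[
U(\nu):=\nu\log(4\pi\nu T)-2\nu\log J(\nu),\qquad
J(\nu):=\int_\R e^{-\Gamma(y)/2\nu}\,dy,
\]
and $\Gamma(y):=g_0(y)+y^2/2T$. Therefore
$(u^\ep-u)(0,T)=\sum_i\int_{a_i}^{a_i+\ep}U'(\nu)\,d\nu$, with
\[
U'(\nu)=\log(4\pi\nu T)+1-2\log J(\nu)
-\frac1{\nu J(\nu)}\int_\R\Gamma e^{-\Gamma/2\nu}\,dy .
\]

First let $g_0(y)=-\zeta(y)y^2/2T$ on $[-\frac12,\frac12]$, where
$\zeta\in C_c^\infty(-\frac12,\frac12)$, $0\le\zeta\le1$, and $\zeta=1$ on
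$[-\frac14,\frac14]$. Then $\Gamma\ge0$ on $\R$ and $\Gamma=0$ on
$[-\frac14,\frac14]$. Thus $J\ge\frac12$ and $U'(\nu)\le\log\nu+C$, which gives the
first inequality.

Next let $g_0(y)=\dist(y,\Z)$. Then $\Gamma\ge|y|/C$ on $\R$ and $\Gamma\le C|y|$ on
$[-1,1]$. For $0<\nu\le2$, it follows that $\nu/C\le J(\nu)\le C\nu$ and
$\int\Gamma e^{-\Gamma/2\nu}\,dy\le C\nu^2$. Hence $U'(\nu)\ge-\log\nu-C$, which gives
the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(ii)]
Take $g(x)=\dist(x,\Z^n)$ and $\omega(x)=\sum_j\sin^2\pi x_j$. Since $A\ge0$ and
$A(0)=0$, we have $DA(0)=0$ and $|A|\le C\omega$. For large $K$ and every $h>0$, the
function $h+Kh^{-1}e^{Kt}\omega$ is a supersolution of \eqref{eq:lim} lying above
$g$ at $t=0$. Letting $h\to0$ gives $u(0,t)\le0$.

Now let
\[
v(x,t):=-2\ep\log\Bigl((4\pi\ep t)^{-n/2}
\int_{\R^n}e^{-|x-y|^2/4\ep t-|y|/4\ep}\,dy\Bigr).
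\]
This function solves $v_t+\frac12|Dv|^2=\ep\Del v$ with $v(x,0)=|x|/2$. It is
convex in $x$, because convolution preserves log-concavity \cite{Pr}. Hence
$\tr(AD^2v)\ge0$, and $v$ is a subsolution of the equation in \eqref{eq:eps}.

Jensen's inequality gives $v\le|x|/2+C\sqrt t$, while $u^\ep\ge g-C\sqrt t$ by
\eqref{eq:lip}. So there is $\tau\in(0,T]$, independent of $\ep$, such that
$v\le u^\ep$ on the parabolic boundary of $B_{1/4}\times(0,\tau)$. By comparison,
\[
u^\ep(0,\tau)\ge v(0,\tau)\ge n\ep\log(4\pi\ep\tau)-2\ep\log(C\ep^n)
\ge n\ep|\log\ep|-C\ep .\qedhere
\]
\end{proof}

For smooth data we construct a solution that focuses at the origin to high order.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(iii)]
Fix an even integer $m\ge4$ with $n(1-2/m)>c$. Constants may depend on $m$ and
$A$. For a small $\tau\le\min\{T,\frac18\}$, to be fixed below, put $s=\tau-t$ and
$y=x/s$. The matrix $\tilde A(y,s):=s^{-2}A(sy)$ extends smoothly to $s=0$, and
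$|\tilde A|\le C|y|^2$. For a function of the form
\begin{equation}\label{eq:ans}
\phi(x,t)=-\frac{|x|^2}{2s}+W(y,s),
\end{equation}
a direct computation shows that
$\phi_t+\frac12|D\phi|^2-\tr((A+\ep I)D^2\phi)$ equals
\[
\mathcal R^\ep[W]:=-W_s+\frac{|DW|^2}{2s^2}-\tr(\tilde AD^2W)+s\tr\tilde A
+\frac{n\ep}s-\frac\ep{s^2}\Del W .
\]
From now on, $D$ and $\Del$ act on $W$ in the variable $y$.

\smallskip
\emph{Step 1: an approximate solution.} Let $\mathcal P$ be the span of the
monomials in $y$ of degrees $2,\dots,m-1$. Let $\Pi$ take the Taylor polynomial of
degree $m-1$ at $y=0$. For $V\in\mathcal P$, the function
\[
\Phi(V,s):=\tr\tilde A+s\Bigl(\frac12|DV|^2-\tr(\tilde AD^2V)\Bigr)
\]
is $O(|y|^2)$ near $y=0$, so $\Pi\Phi(V,s)\in\mathcal P$. The terms containing $V$
carry a factor $s$. Hence, for small $s_0$, the contraction principle gives a
solution $V\in C([0,s_0];\mathcal P)$ of
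\[
V(s)=\int_0^1r\,\Pi\Phi\bigl(V(rs),rs\bigr)\,dr .
\]
It satisfies $(s^2V)_s=s\,\Pi\Phi(V,s)$, and so
$\mathcal R^0[s^2V]=s(\Phi-\Pi\Phi)$.

Choose $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Set
$W_0:=s^2\zeta V$ and $\psi(y):=|y|^m/(1+|y|^{m-2})$. Considering $|y|\le1$ and
$|y|\ge1$ separately, we obtain on $\R^n\times(0,s_0]$
\begin{gather*}
|\mathcal R^0[W_0]|\le Cs\psi,\qquad
|W_0|+|y||DW_0|+|y|^2|D^2W_0|\le Cs^2|y|^2,\\
|D\psi|^2+|y||D\psi|+|y|^2|D^2\psi|\le C\psi .
\end{gather*}

\smallskip
\emph{Step 2: the datum and a lower bound for $u$.} Let
$\underline W:=W_0+Ks^2\psi$. By Step~1,
\[
\mathcal R^0[\underline W]\le\bigl(Cs-2Ks+C(K+K^2)s^2\bigr)\psi\le0
\qquad\text{for }0<s\le\tau,
\]
if we first fix $K$ large and then $\tau\le s_0$ small. Let $\underline\phi$ be the
corresponding function \eqref{eq:ans}. Since $|\underline W|\le C|x|^2$, we may
decrease $\tau$ so that
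\[
-\frac{|x|^2}s\le\underline\phi\le-\frac{|x|^2}{4s},\qquad K\tau^2\le2,\qquad
\frac s2+|W_0|\le1\quad\text{for }0<s\le\tau .
\]
Define $g(x):=\zeta(8x)\underline\phi(x,0)$ on $[-\frac12,\frac12]^n$ and extend it
periodically. Then $g$ is smooth and $-\frac1{16\tau}\le g\le0$. It follows that
$g\ge\underline\phi(\cdot,0)$ on all of $\R^n$. As $\underline\phi\to-\infty$ when
$|x|\to\infty$, comparison gives $u\ge\underline\phi$ for $t<\tau$. Since
$\underline\phi(0,t)=0$, we conclude that $u(0,\tau)\ge0$.

\smallskip
\emph{Step 3: an upper bound for $u^\ep$.} We work in the region $|y|\le1$,
$s_\ep\le s\le\tau$, where $s_\ep:=\ep^{1-2/m}$ and $\ep$ is small. Let
\[
\overline W:=W_0+q(s)|y|^m+h(s),\qquad q(s):=2e^{K_1(\tau-s)} .
\]
By Step~1, with $C$ independent of $K_1$,
\[
\mathcal R^\ep[\overline W]\ge(K_1-C)q|y|^m-h'+\frac{n\ep}s-C\ep
+\frac{|y|^{2m-2}-Cq\ep|y|^{m-2}}{s^2}.
\]
Fix $K_1\ge C$. The last numerator is negative only if $|y|^m\le Cq\ep$, so it is
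at least $-C\ep^{2-2/m}$. Thus $\mathcal R^\ep[\overline W]\ge0$ for
\[
h(s):=n\ep\log\frac s\tau+C\ep(\tau-s)+C\ep^{2-2/m}\Bigl(\frac1s-\frac1\tau\Bigr),
\]
with $C$ large. For small $\ep$ we have $|h|\le1$ on $[s_\ep,\tau]$.

Let $\overline\phi$ be the corresponding function \eqref{eq:ans}. On $|y|=1$ we
have $\overline\phi\ge0\ge u^\ep$, since $q\ge2$ and $g\le0$. At $t=0$ and
$|x|\le\tau$ we have $\overline\phi\ge\underline\phi=g$. By comparison,
\[
u^\ep(0,\tau-s_\ep)\le h(s_\ep)\le-n\Bigl(1-\frac2m\Bigr)\ep|\log\ep|+C\ep .
\]
Finally, the problem is regular and $A(0)=0$. Hence
$u^\ep_t(0,t)\le\ep\Del u^\ep(0,t)\le C\ep$ by Lemma~\ref{lem:semi}, and the same
upper bound holds for $u^\ep(0,\tau)$. Together with $u(0,\tau)\ge0$, this proves
the claim.
\end{proof}

\end{document}
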